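\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\st}{\operatorname{st}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\e}{\varepsilon}
\newcommand{\J}{\mathcal{J}}
\newcommand{\parasc}[1]{\paragraph*{\textsc{#1}}}

\title{Size-Optimal Adaptive Spacetime Meshing\\ in Arbitrary Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations of seismic, acoustic and electromagnetic waves need fine resolution only near moving features. Spacetime discontinuous Galerkin methods exploit this by solving a causal mesh one small patch at a time and rejecting patches whose error is too large. Thite's thesis gives a meshing algorithm that responds to rejections with guaranteed progress in two space dimensions, and leaves higher dimensions open.

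We give such an algorithm in every dimension. It fills a rejected tent exactly with a bounded number of smaller causal tents. The result is a weak simplicial complex whose elements have bounded temporal aspect ratio. If the required element size and the wavespeed change by a bounded factor across one element, then the size of the mesh and the number of solver calls are within a constant factor of the size of the best solvable mesh. The constant depends only on the dimension and the local shape of the input. The earlier bound also depended on the range of element sizes and the range of wavespeeds.

We also prove that progress constraints of the kind used for newest vertex bisection in the plane do not exist in any dimension $d\ge3$.
\end{abstract}

\section{Introduction}

We study spacetime meshing when the resolution that a simulation needs is discovered only as it runs. A spacetime discontinuous Galerkin (SDG) method solves a hyperbolic PDE on a mesh whose elements are grouped into small patches. If the boundaries between patches are less steep than the cones along which waves travel, the patches can be solved one at a time. An error estimate computed in each patch tells the meshing algorithm whether the patch was small enough.

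The main theorem of Thite's thesis~\cite{Thi05} provides such a mesh in every space dimension $d$, but adapts it to the error estimate only for $d\le2$. Adaptivity for $d\ge3$, which includes the physical case 3D$\times$Time, is the first open problem listed there~\cite[Section~8.1]{Thi05}. We solve this problem, with a mesh of optimal size.

\subsection{Terminology and notation}

The \emph{space mesh} $M$ is a finite simplicial complex in $\mathbb{R}^d$ whose maximal faces are $d$-simplices. We also write $M$ for their union. Fix $\kappa\ge1$ such that
\[
 \diam K\le\kappa\width K'
\]
for all intersecting $d$-simplices $K,K'$ of $M$, including $K=K'$. This condition is local, so $M$ may be arbitrarily graded. The constants in $O(\cdot)$, $\lesssim$, $\gtrsim$ and $\approx$ depend only on $d$ and $\kappa$.

Let $D(x)$ be the largest diameter of a simplex of $M$ containing $x$. Then $D(x)\le\kappa\width K$ for every $d$-simplex $K\ni x$, and $D(x)\le\kappa D(y)$ if $x$ and $y$ lie in a common simplex. Since $\vol K\ge(\width K)^d/d!$, each point lies in $O(1)$ simplices.

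We mesh $M\times[0,T]$. Repeating the construction on consecutive slabs gives a mesh of $M\times[0,\infty)$. The \emph{causal slope} $\sigma(P)\ge\sigma_{\min}>0$ is the reciprocal of the wavespeed at the spacetime point $P$. A nonvertical facet is \emph{causal} if its slope, the norm of its time gradient, is less than $\sigma(P)$ at each of its points $P$.

A \emph{front} is a continuous piecewise linear function $\tau:M\to\mathbb{R}$. Let $\varphi$ be the hat function of a vertex in some triangulation of $M$, and suppose that $\tau$ is linear on each simplex at that vertex. The region between $\tau$ and $\tau+m\varphi$ over these simplices is a \emph{tent} of \emph{height} $m$. Its part over each $d$-simplex is a $(d+1)$-simplex, called an \emph{element}, with an \emph{inflow facet} on $\tau$ and an \emph{outflow facet} on $\tau+m\varphi$.

The \emph{duration} of an element is the length of its projection to the time axis. Its \emph{temporal aspect ratio} is its height divided by its duration. Its \emph{spatial diameter} is the diameter of its projection to $M$. A set of simplices, together with their faces, is a \emph{weak simplicial complex} if any two members intersect in a face of at least one of them. The empty set counts as a face.

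\subsection{Meshing objectives}

Starting from $\tau\equiv0$, the algorithm repeatedly submits to the solver a tent on the current front. An accepted tent enters the mesh permanently and advances the front. A rejected tent is discarded. We allow the solver to answer adversarially, provided that it accepts every tent whose elements have spatial diameter below some positive threshold.

The algorithm also needs a promise about the wavespeed ahead of the front. We express it by a slope $s$ and a length $H$.

\begin{definition}[Plan]
Let $s$ and $H$ be measurable positive functions on $M\times[0,T]$, bounded away from zero. The \emph{box} $B(P)$ of $P=(x,t)$ consists of all $(y,t')\in M\times[0,T]$ such that $x$ and $y$ lie in a common simplex of $M$ and
\[
 |x-y|\le H(P),\qquad |t-t'|\le s(P)H(P).
\]
The pair $(s,H)$ is a \emph{plan} if $s\le\sigma$, $H\le D$, $sH\le T$, and both $s(Q)/s(P)$ and $H(Q)/H(P)$ lie in $[1/\kappa,\kappa]$ whenever $Q\in B(P)$.
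\end{definition}

A plan always exists: take $H=D$ and $s=\min\{\sigma_{\min},T/\max D\}$. We call this the \emph{default plan}. Like the progress guarantees in~\cite{Thi05}, it relies only on the fastest wavespeed. A plan with $s=\sigma$ promises that the wavespeed changes by a bounded factor at the scale $H$. It allows bounded jumps and any overall range of wavespeeds.

An element \emph{respects} a function $h$ if its spatial diameter is at most $h(P)$ at each of its points $P$. Following~\cite{Thi05}, call a simplicial mesh of $M\times[0,T]$ \emph{$h$-solvable} if each element has a causal inflow facet and a causal outflow facet, respects $h$, and projects into a simplex of $M$. Such a mesh need not consist of tents, and its elements may have any shape.

\subsection{Summary of results}

\begin{theorem}\label{thm:main}
For every $d\ge1$, every plan $(s,H)$ and every solver, the algorithm of Section~\ref{sec:speed} builds a finite mesh of $M\times[0,T]$ with the following properties.
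\begin{enumerate}
\item The elements form a weak simplicial complex, and each projects into a simplex of $M$.
\item The mesh is a sequence of accepted tents, each with $O(1)$ elements. All inflow and outflow facets are causal.
\item Every element has temporal aspect ratio $\gtrsim1$.
\item If the solver rejects $R$ tents, then the number of elements and the number of solver calls are
\[
 O\Bigl(R+\int_{M\times[0,T]}\frac{dP}{s\,H^{d+1}}\Bigr).
\]
\end{enumerate}
The algorithm reads the plan only at points on or below the current front.
\end{theorem}

\begin{theorem}\label{thm:opt}
Suppose in addition that $(s,h)$ is a plan with $h\le H$, and that the solver accepts every tent whose elements respect $h$. The algorithm is not told $h$. Then the number of elements and the number of solver calls are
\[
 O\Bigl(\int_{M\times[0,T]}\frac{dP}{s\,h^{d+1}}\Bigr).
\]
If $s=\sigma$, this is at most a constant times the size of every $h$-solvable mesh.
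\end{theorem}

For constant wavespeed and $T\ge\sigma\max D$, the default plan has $s=\sigma$. In this case the only hypothesis is that $h\le D$ varies slowly. Proposition~\ref{prop:spike} shows that some such hypothesis is needed.

The planar algorithm of~\cite{ACE04,Thi05} constrains the gradient on each triangle so that any lowest vertex can still be advanced after any amount of newest vertex bisection. The thesis asks for corresponding constraints in higher dimensions. Definition~\ref{def:pc} makes this request precise.

\begin{theorem}\label{thm:no}
For $d\ge3$, no simplex admits a system of progress constraints for newest vertex bisection.
\end{theorem}

\subsection{Previous work}

Tent pitching is due to \"Ung\"or and Sheffer~\cite{US02}. Erickson, Guoy, Sullivan and \"Ung\"or~\cite{EGSU05} extended it to arbitrary fixed space meshes in all dimensions. Abedi et al.~\cite{ACE04} added refinement and coarsening in 2D$\times$Time, and Thite~\cite{Thi05,Thi09} combined these with changing wavespeeds.

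The size bound in~\cite[Section~2.6]{Thi05} is proved for a fixed space mesh and constant wavespeed. The extensions stated there lose the ratio of the extreme element sizes and the ratio of the extreme wavespeeds. The aspect ratio bound in~\cite[Section~2.5]{Thi05} loses the latter ratio too.

Mont~\cite{Mon11} developed and implemented adaptivity operations in 3D$\times$Time, and reports that theoretical questions remain. Madhukar~\cite{Mad22} developed a parallel adaptive SDG framework. Gopalakrishnan, Sch\"oberl and Wintersteiger~\cite{GSW17} pitch tents over a fixed mesh using constraints on edges only, and our constraints are also of that type. We know of no earlier size guarantee for adaptive tent pitching, even in the plane, that is independent of the range of element sizes.

Several of our tools are classical. We use the edgewise subdivision of Freudenthal~\cite{Fre42,EG00}. Lemma~\ref{lem:raise} is the standard argument that ordered height functions are connected by local moves; see Propp~\cite{Pro02}. Refining space and time together goes back to Berger and Oliger~\cite{BO84}, and Pretorius and Lehner~\cite{PL04} apply it to cells bounded by characteristics. The partition of unity in Section~\ref{sec:speed} is modeled on hierarchical splines~\cite{VGJS11}. Comparing two meshes through an integral of the local size follows Ruppert~\cite{Rup95}.

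\section{Adaptive refinement and coarsening in $d$D$\times$Time}\label{sec:refine}

\subsection{Problem statement}

After a rejection, the algorithm must pitch smaller tents on a front that is already sloped. These tents may steepen the front and may in turn be followed by rejections. We must prevent the slope from growing with the number of levels. We must also return to coarse tents soon afterwards.

\parasc{Our solution}
We keep the top of the rejected tent as a target and reach it exactly with tents of half the size. The fronts on the way are described by integer height functions with a fixed Lipschitz constant. Their slopes therefore do not depend on the depth of the recursion. Once the target is reached, the front is coarse again.

\subsection{Hierarchical front refinement}

Order the vertices of $M$ once. In a simplex $K$ with vertices $p_0<\dots<p_d$ and barycentric coordinates $\lambda_i$, use the coordinates $\xi_i=\lambda_i+\dots+\lambda_d$ for $1\le i\le d$. Then $K=\{1\ge\xi_1\ge\dots\ge\xi_d\ge0\}$, and the $i$th coordinate vector is $e_i=p_i-p_{i-1}$.

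Cut $K$ by all hyperplanes on which some $\xi_i$ or some $\xi_i-\xi_j$ is a multiple of $2^{-\ell}$. The cuts induced on a face depend only on that face. We obtain the \emph{edgewise subdivision} $M_\ell$, whose $d$-simplices we call \emph{cells of level $\ell$}. We use only the following standard properties~\cite{Fre42,EG00}.
\begin{itemize}
\item[(S1)] Each $M_\ell$ is a simplicial complex, $M_0=M$, and $M_{\ell+1}$ refines $M_\ell$.
\item[(S2)] In the coordinates of $K$, a cell of level $\ell$ in $K$ has vertices $z_0,\dots,z_d\in2^{-\ell}\mathbb{Z}^d$ with $z_i-z_{i-1}=\pm2^{-\ell}e_{\pi(i)}$ for some permutation $\pi$. We call the edges $z_{i-1}z_i$ \emph{axis edges}.
\item[(S3)] Every vertex of $M_{\ell+1}$ is a vertex of $M_\ell$ or the midpoint of an edge of $M_\ell$.
\end{itemize}

A \emph{node} is a pair $a=(v,\ell)$, where $v$ is a vertex of $M_\ell$. Its \emph{star} $\st(a)$ is the union of the cells of level $\ell$ at $v$. Its hat function is $\varphi_a$, and its \emph{radius} is
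\[
 r_a=d\,2^{-\ell}D(v).
\]
By (S2), the star has $O(1)$ cells, each with diameter at most $r_a$ and volume $\approx r_a^d$.

\begin{definition}[Staircase]
A \emph{staircase of level $\ell$} is a function $u:M\to\mathbb{R}$ that is linear on each cell of level $\ell$, takes values in $2^{-\ell}\mathbb{Z}$ at the vertices of $M_\ell$, and satisfies $|\partial u/\partial\xi_i|\le1$ for all $i$ in every $d$-simplex of $M$.
\end{definition}

The last condition says exactly that $u$ changes by at most $2^{-\ell}$ along every axis edge of level $\ell$. In particular, $2^{-\ell}\varphi_a$ is a staircase for every node $a$ of level $\ell$. Since $\xi_i$ has range $[0,1]$ on $K$, we have $\|\nabla\xi_i\|\le1/\width K$. Thus a staircase of any level satisfies
\begin{equation}\label{eq:grad}
 \|\nabla u\|\le d/\width K\qquad\text{on }K.
\end{equation}

\begin{lemma}\label{lem:next}
A staircase of level $\ell$ is also a staircase of level $\ell+1$.
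\end{lemma}

\begin{proof}
It is linear on the smaller cells by (S1), and its derivatives are unchanged. By (S3), its value at a new vertex is the average of two multiples of $2^{-\ell}$.
\end{proof}

\begin{lemma}\label{lem:raise}
Let $u\le u'$ be distinct staircases of level $\ell$. Among the vertices of $M_\ell$ at which $u<u'$, let $w$ minimize $u$. Then $u+2^{-\ell}\varphi_{(w,\ell)}$ is a staircase of level $\ell$ and is at most $u'$.
\end{lemma}

\begin{proof}
By integrality, $u(w)+2^{-\ell}\le u'(w)$. It remains to check that $u(z)\ge u(w)$ for every axis edge $wz$. Suppose that $u(z)<u(w)$. The choice of $w$ gives $u(z)=u'(z)$, so
\[
 u(w)+2^{-\ell}\le u'(w)\le u'(z)+2^{-\ell}=u(z)+2^{-\ell},
\]
a contradiction.
\end{proof}

\subsection{Subdividing a tent}

The following procedure has three fixed parameters: a front $\tau$, a scale $\mu>0$ and a level $\ell_*$. It updates a global function $u$, and the current front is $\tau+\mu u$.

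\begin{quote}
\textsc{Pitch}(node $b$ of level $j$):
\begin{enumerate}
\item Set $u'\leftarrow u+2^{-j}\varphi_b$, where $u'$ is local to this call.
\item If $j\ge\ell_*$, submit the tent between $\tau+\mu u$ and $\tau+\mu u'$. If it is accepted, set $u\leftarrow u'$ and return.
\item While $u\ne u'$: among the vertices of $M_{j+1}$ at which $u<u'$, choose $w$ minimizing $u$, and call \textsc{Pitch}$((w,j+1))$.
\end{enumerate}
\end{quote}

\begin{lemma}\label{lem:pitch}
Let $a=(v,\ell)$, $m>0$ and $\ell_*\ge\ell$, and let $\tau$ be linear on every cell of level $\ell_*$ in $\st(a)$. Started with $\mu=2^\ell m$ and $u=0$, the call \textsc{Pitch}$(a)$ terminates with the front $\tau+m\varphi_a$. Moreover:
\begin{enumerate}
\item[(a)] A call that reaches line 3 makes at least two and at most $O(1)$ recursive calls, whose regions tile its own region.
\item[(b)] A region submitted at level $j$ is a tent of height $2^{\ell-j}m$. Its inflow and outflow facets have slope at most
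\[
 \max_{\st(a)}\|\nabla\tau\|+d^2\kappa\,m/r_a.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that at the start of each call of level $j$, both $u$ and $u'$ are staircases of level $j$, and that the call ends with $u=u'$. The first assertion holds for the initial call. All tents of sufficiently high level are accepted, so we may prove the second by downward induction on $j$.

Suppose that a call for $b$ reaches line 3. By Lemma~\ref{lem:next}, $u$ and $u'$ are staircases of level $j+1$. By Lemma~\ref{lem:raise}, the recursive call satisfies the first assertion. By induction it adds $2^{-j-1}\varphi_{(w,j+1)}$ to $u$, leaving a staircase of level $j+1$ that is at most $u'$. The same argument applies to each later iteration.

The loop therefore makes $2\varphi_b(w)$ calls at each vertex $w$ of $M_{j+1}$. By (S3), these are two calls at the vertex of $b$ and one at the midpoint of each incident edge. This proves the claim and (a).

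For $j\ge\ell_*$, the front $\tau+\mu u$ is linear on the cells of $\st(b)\subseteq\st(a)$. The submitted region is thus a tent of height $\mu2^{-j}$. It lies over simplices $K\ni v$, on which \eqref{eq:grad} gives
\[
 \mu\|\nabla u\|\le2^\ell m\,d\kappa/D(v)=d^2\kappa\,m/r_a.
\]
The same bound holds for $u'$.
\end{proof}

We never refine the neighbors of a rejected tent. The next lemma shows that this is harmless.

\begin{lemma}\label{lem:weak}
Let $\tau_0\le\tau_1\le\cdots$ be fronts such that each consecutive pair bounds a tent over the star of some node. The elements of these tents form a weak simplicial complex.
\end{lemma}

\begin{proof}
First, two cells $Z,Z'$ of any levels meet in a face of the finer one, say $Z$. Indeed, by (S1), $Z\cap Z'$ is a union of faces of $Z$, and a convex union of faces of a simplex is a single face.

Two elements of the same tent meet in a common face. Now let $E$ lie over $Z$ between $\tau_{i-1}$ and $\tau_i$, and let $E'$ lie over $Z'$ between $\tau_{k-1}$ and $\tau_k$, where $i<k$. A common point $(x,t)$ satisfies $t\le\tau_i(x)\le\tau_{k-1}(x)\le t$. Hence $E\cap E'$ is the graph of $\tau_i$ over the zero set of $\tau_{k-1}-\tau_i$ in $Z\cap Z'$. This difference is linear and nonnegative on $Z\cap Z'$, so its zero set is a face of $Z$ or of $Z'$. Thus $E\cap E'$ is a face of the outflow facet of $E$ or of the inflow facet of $E'$.

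Finally, suppose that $G=E\cap E'$ is a face of $E$, and let $F$ and $F'$ be faces of $E$ and $E'$. Then $F'\cap G$ is a face of $G$, hence of $E$. So $F\cap F'=F\cap(F'\cap G)$ is a face of $F$.
\end{proof}

A coarse facet may touch many fine ones. However, every $d$-dimensional contact is an entire facet of one of the two elements. The total number of such contacts is therefore linear in the size of the mesh.

\section{Meshing with changing wavespeeds}\label{sec:speed}

\subsection{Problem statement}

It remains to choose the outermost calls of \textsc{Pitch}. They must fill $M\times[0,T]$ with regions of radius about $H$ and height about $sH$, although both quantities vary in space and time.

\parasc{Our solution}
At each time $t$ we write the constant function $1$ as a nonnegative combination of hat functions of radius about $H$. Integrating the coefficients over short dyadic intervals gives the heights.

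Put $\Delta=sH$. Let $\e\in(0,\frac12]$ be a constant to be fixed in Lemma~\ref{lem:quality}. Until then, no implicit constant depends on $\e$.

\subsection{A hierarchical partition of unity}

A \emph{dyadic interval} is an interval $J=[iT2^{-k},(i+1)T2^{-k})\subseteq[0,T)$. We write $t_J$ for its left endpoint. For $v\in M$, let $\J_v$ be the set of maximal dyadic intervals with $|J|\le\e\Delta(v,t_J)$. These form a finite partition of $[0,T)$, and
\begin{equation}\label{eq:len}
 |J|\approx\e\Delta(v,t)\qquad\text{for }t\in J\in\J_v.
\end{equation}
To see this, note that $|J|<T$, so $J$ has a dyadic parent $J'$. By maximality, $2|J|>\e\Delta(v,t_{J'})$. Both $(v,t)$ and $(v,t_{J'})$ lie in $B(v,t_J)$, and \eqref{eq:len} follows.

Call a node $a=(v,\ell)$ \emph{fine} at all times of $J\in\J_v$ if $r_a\le H(v,t_J)/\kappa$. If $a$ is fine at $t$, then $r_a\le H(v,t)$, and so $\st(a)\times\{t\}\subseteq B(v,t)$. If $a$ is not fine at $t$, then $H(v,t)<\kappa^2r_a$.

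Starting with $\rho_0\equiv1$, define for $\ell=0,1,\dots$ and each node $a=(v,\ell)$
\[
 c_a(t)=\begin{cases}\rho_\ell(v,t)&\text{if $a$ is fine at $t$,}\\0&\text{otherwise,}\end{cases}
 \qquad
 \rho_{\ell+1}(x,t)=\rho_\ell(x,t)-\sum_{a\text{ of level }\ell}c_a(t)\varphi_a(x).
\]
By induction, $\rho_\ell(\cdot,t)$ is linear on the cells of level $\ell$. Hence
\begin{equation}\label{eq:rho}
 \rho_{\ell+1}(x,t)=\sum_{a=(v,\ell)\text{ not fine at }t}\rho_\ell(v,t)\,\varphi_a(x).
\end{equation}
It follows that $0\le\rho_\ell\le1$. All nodes of sufficiently high level are fine, so $\rho_\ell$ eventually vanishes, and
\begin{equation}\label{eq:unity}
 \sum_a c_a(t)\varphi_a(x)=1.
\end{equation}
Call $a$ \emph{active} at $t$ if $c_a(t)>0$.

\begin{lemma}\label{lem:active}
There are integers $k_0,k_1=O(1)$ such that the following hold for every node $a=(v,\ell)$.
\begin{enumerate}
\item[(a)] If $a$ is active at $t$ and $x\in\st(a)$, then $r_a\approx H(x,t)$ and $s(v,t)\approx s(x,t)$. Nodes that are active at $t$ and have intersecting stars differ in level by at most $k_0$.
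\item[(b)] If $a$ is active at $t$, then $c_a(t)\ge2^{-k_0}$.
\item[(c)] If $J\in\J_v$ is cut into $2^{k_1}$ equal dyadic intervals, then $c_a$ is constant on each.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An active node is fine, so $r_a\le H(v,t)$ and $(x,t)\in B(v,t)$. We show that $H(v,t)\lesssim r_a$. For $\ell=0$ this holds because $H\le D$. For $\ell\ge1$, equation \eqref{eq:rho} gives a node $b=(w,\ell-1)$ that is not fine at $t$ and has $v\in\st(b)$. Either $H(v,t)<r_b$, or else $(w,t)\in B(v,t)$ and
\[
 H(v,t)\le\kappa H(w,t)<\kappa^3r_b.
\]
Since $r_b\le2\kappa r_a$, the first assertion follows. It gives $2^{-\ell}\approx H(x,t)/D(x)$, which proves the second.

(b) Let $j=\max\{0,\ell-k_0\}$. By (a), no active node of level less than $j$ has $v$ in its star, so $\rho_j(v,t)=1$. Let $F$ be the smallest face of $M_j$ containing $v$. The function $\rho_j(\cdot,t)$ is linear and at most $1$ on $F$, so it equals $1$ throughout $F$. By \eqref{eq:rho}, (S3) and induction on $i\ge j$, the values of $\rho_i(\cdot,t)$ at the vertices of $M_i$ in $F$ are multiples of $2^{j-i}$. Take $i=\ell$.

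(c) We may assume that $a$ is fine on $J$, so that $c_a(t)=\rho_\ell(v,t)$. By \eqref{eq:rho}, this number depends on $t$ only through which nodes $b=(w,j)$ with $j<\ell$ and $\varphi_b(v)>0$ are fine at $t$. Suppose that such a node is fine at some $t\in J$. Then it is fine throughout the interval $J'\in\J_w$ containing $t$. Also $(v,t)\in B(w,t)$, so $|J'|\approx|J|$ by \eqref{eq:len}. Choose $k_1$ so that $|J'|\ge2^{-k_1}|J|$ always holds. The times in $J$ at which $b$ is fine then form a union of some of the $2^{k_1}$ parts.
\end{proof}

\subsection{The advancing front algorithm}

A \emph{step} is a pair $(a,I)$, where $a=(v,\ell)$ is a node, $I$ is one of the $2^{k_1}$ parts of an interval in $\J_v$, and $a$ is active on $I$. There are finitely many steps. By \eqref{eq:len} and Lemma~\ref{lem:active}, the \emph{height} $m=c_a(t_I)|I|$ of a step satisfies
\begin{equation}\label{eq:height}
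 m\approx\e\Delta(v,t_I)\approx\e\,s(v,t_I)\,r_a.
\end{equation}

\begin{quote}
\textbf{Input:} A space mesh $M$, a time $T$ and a plan $(s,H)$.

\textbf{Output:} A simplicial mesh of $M\times[0,T]$.

Set $\tau\leftarrow0$. For each step $(a,I)$, in order of $t_I$ with ties broken arbitrarily:
\begin{enumerate}
\item Let $\ell$ be the level of $a$, and let $m$ be the height of the step.
\item Call \textsc{Pitch}$(a)$ with $\mu=2^\ell m$, $\ell_*=\ell+k_0$ and $u=0$.
\item Set $\tau\leftarrow\tau+m\varphi_a$.
\end{enumerate}
\end{quote}

The next lemma verifies the hypothesis of Lemma~\ref{lem:pitch} and bounds the slope of the front.

\begin{lemma}\label{lem:front}
Let $\tau$ be the front before the step $(a,I)$, where $a=(v,\ell)$, and put $t=t_I$. Then $\tau\ge t$ on $M$. On $\st(a)$, the front is linear on the cells of level $\ell+k_0$, and
\[
 \tau-t\lesssim\e\Delta(v,t),\qquad\|\nabla\tau\|\lesssim\e\,s(v,t).
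\]
\end{lemma}

\begin{proof}
A completed step $(b,I')$ has added $\int_{I'}c_b(t')\,dt'\,\varphi_b$ to the front. Every step that starts before $t$ is complete, and no step that starts after $t$ has begun. By \eqref{eq:unity}, the times before $t$ contribute exactly $t$. Therefore
\[
 \tau=t+\sum_{b\text{ active at }t}\theta_b\varphi_b,
\]
where $\theta_b\ge0$ is at most the length of the interval of the step of $b$ that contains $t$.

Consider the nodes $b$ in this sum whose stars meet $\st(a)$. By Lemma~\ref{lem:active}(a), their levels are within $k_0$ of $\ell$. So there are $O(1)$ of them at each point, and each is linear on the cells of level $\ell+k_0$. The same lemma and \eqref{eq:len} give $\theta_b\lesssim\e\Delta(v,t)\approx\e\,s(v,t)r_a$. Finally, \eqref{eq:grad} gives $\|\nabla\varphi_b\|\lesssim1/r_b\approx1/r_a$.
\end{proof}

\subsection{Element quality}

Call a tent submitted at level $\ell_*$ a \emph{first tent}. Every other submitted tent is a child of a rejected tent in the recursion.

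\begin{lemma}\label{lem:quality}
The constant $\e$ can be fixed, depending only on $d$ and $\kappa$, so that the following hold for every submitted tent with node $b$, every element $E$ of the tent, and every point $P$ of the tent.
\begin{enumerate}
\item[(a)] The inflow and outflow facets of $E$ are causal.
\item[(b)] The height and the duration of $E$ are both $\approx s(P)r_b$, and the duration is at most $s(P)r_b$. The volume of $E$ is $\approx s(P)r_b^{d+1}$.
\item[(c)] If the tent is a first tent, then $H(P)\approx r_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the tent have level $j$ and belong to the step $(a,I)$, where $a=(v,\ell)$, and put $t=t_I$. It lies over $\st(a)$, between $\tau$ and $\tau+m\varphi_a$. By Lemma~\ref{lem:front} and \eqref{eq:height}, its time coordinates are within $O(\e)\Delta(v,t)$ of $t$. For small $\e$ it therefore lies in $B(v,t)$, so that $s(P)\approx s(v,t)$ and $H(P)\approx r_a$. Since $r_b\approx2^{\ell-j}r_a$, this proves (c).

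By Lemmas~\ref{lem:pitch} and~\ref{lem:front} and by \eqref{eq:height}, the inflow and outflow facets have slope $\lesssim\e s(P)$. The height is $2^{\ell-j}m\approx\e s(P)r_b$. The duration is at least the height, and at most the height plus $r_b$ times the slope of the inflow facet. Hence it is also $\approx\e s(P)r_b$.

Fix $\e$ so small that the slopes are less than $s(P)\le\sigma(P)$ and the duration is at most $s(P)r_b$. The volume of $E$ is its height times the volume of its cell, divided by $d+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each step terminates by Lemmas~\ref{lem:pitch} and~\ref{lem:front}. By \eqref{eq:unity}, the final front is $\sum_a\int_0^Tc_a(t)\,dt\,\varphi_a\equiv T$. Lemma~\ref{lem:weak} gives property~1, and Lemma~\ref{lem:quality} gives properties~2 and~3.

The first tents tile $M\times[0,T]$. By Lemma~\ref{lem:quality}, the integral of $1/(sH^{d+1})$ over each of them is $\approx1$. Each rejection produces $O(1)$ further tents, which gives property~4.

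The steps that start at time $t$, and their heights, depend only on the plan at times up to $t$. By \eqref{eq:unity}, no new node becomes active before one of the current intervals ends, so the next starting time is known in advance. By Lemma~\ref{lem:front}, the whole front has reached that time before the plan is read there.
\end{proof}

\section{Size optimality}

We compare the output and an arbitrary solvable mesh with the same integral.

\begin{lemma}\label{lem:upper}
Under the hypotheses of Theorem~\ref{thm:opt}, every element $E$ of the output satisfies
\[
 \int_E\frac{dP}{s\,h^{d+1}}\gtrsim1.
\]
\end{lemma}

\begin{proof}
Let $E$ belong to an accepted tent with node $b$. By Lemma~\ref{lem:quality}(b), it suffices to show that $h(P)\lesssim r_b$ for all $P\in E$. For a first tent this follows from $h\le H$ and Lemma~\ref{lem:quality}(c).

Otherwise the parent tent $A\supseteq E$ was rejected. Let $r\le2\kappa r_b$ be the radius of its node. Some element of $A$ does not respect $h$, so $h(Q)<r$ for some $Q\in A$. Let $P_0$ be a point on the vertical edge shared by all elements of $A$.

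Suppose that $h(P)\ge\kappa^2r$. The points $P$ and $P_0$ lie in a common element of $A$, whose spatial diameter is at most $r$ and whose duration is at most $s(P)r$. So $P_0$ lies in the box of $P$ for the plan $(s,h)$, and $h(P_0)\ge\kappa r$. In the same way, $Q$ lies in the box of $P_0$, and $h(Q)\ge r$. This contradiction shows that $h(P)<\kappa^2r$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $(\sigma,h)$ is a plan, then every element $E$ of an $h$-solvable mesh satisfies
\[
 \int_E\frac{dP}{\sigma\,h^{d+1}}\lesssim1.
\]
\end{lemma}

\begin{proof}
Let $\delta$ be the spatial diameter of $E$, so that $h\ge\delta$ on $E$. The two causal facets have a common vertex $P_0$, and together they contain all vertices of $E$. Both have slope less than $\sigma(P_0)$. Hence every point of $E$ is within $\delta$ of $P_0$ in space and within $\sigma(P_0)\delta$ in time. It follows that $\vol E\lesssim\sigma(P_0)\delta^{d+1}$ and $E\subseteq B(P_0)$. The inclusion gives $\sigma\ge\sigma(P_0)/\kappa$ on $E$.
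\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Sum Lemma~\ref{lem:upper} over the elements of the output. Every rejected tent has at least two children, so fewer tents are rejected than accepted. This gives the upper bounds. For $s=\sigma$, sum Lemma~\ref{lem:lower} over the elements of the other mesh.
\end{proof}

If $\sigma$ is constant, the proof of Lemma~\ref{lem:lower} does not need the box. The competing mesh then need not conform to $M$, which matches the definition of solvability in~\cite{Thi05}.

One would like to drop the condition that $h$ varies slowly. For the number of solver calls, this is impossible.

\begin{proposition}\label{prop:spike}
Let $M=[0,1]$ and $T=\sigma=1$. For small $\eta>0$ and $x\in[\frac13,\frac23]$, let $h_x$ equal $\eta$ at $(x,\frac12)$ and $1$ elsewhere. There is an $h_x$-solvable mesh with $14$ elements. However, suppose that the solver accepts exactly the patches whose elements respect $h_x$. Then every deterministic algorithm with patches of bounded size makes $\Omega(\log(1/\eta))$ solver calls for some $x$.
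\end{proposition}

\begin{proof}
Cut the square at $t=\frac25$ and $t=\frac35$. Place a rectangle of width $\eta$ and duration $\eta/10$ with center $(x,\frac12)$, and join its corners to the corresponding corners of the middle strip. Cut each of the seven resulting quadrilaterals by a diagonal. Every nonvertical edge has slope less than $1$, and each triangle has at most one vertical edge. This mesh is $h_x$-solvable.

Now suppose that an algorithm uses patches of at most $b$ elements and never makes more than $q$ calls. It has at most $2^q$ possible outputs, each with at most $bq$ elements. An output respects $h_x$ only if $(x,\frac12)$ lies in an element of spatial diameter at most $\eta$. So each output serves a set of values $x$ of measure at most $bq\eta$. Hence $2^qbq\eta\ge\frac13$.
\end{proof}

\section{Progress constraints for newest vertex bisection}

We use Maubach's form of newest vertex bisection~\cite{Mau95}, which is the generalization suggested in~\cite[Section~4.3]{Thi05}. A simplex $[v_0,\dots,v_d]_\gamma$ with tag $\gamma\in\{1,\dots,d\}$ is bisected at the midpoint $z$ of $v_0v_\gamma$. Its children are
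\[
 [v_0,\dots,v_{\gamma-1},z,v_{\gamma+1},\dots,v_d]_{\gamma'}
 \quad\text{and}\quad
 [v_1,\dots,v_\gamma,z,v_{\gamma+1},\dots,v_d]_{\gamma'},
\]
where $\gamma'=\gamma-1$ if $\gamma\ge2$, and $\gamma'=d$ otherwise. We say that the first child \emph{drops on the right} and the second \emph{drops on the left}.

\begin{definition}[Progress constraints]\label{def:pc}
A \emph{system of progress constraints} for a tagged simplex $S_0$ assigns a set $G_S$ of permitted gradients to $S_0$ and to each descendant $S$, subject to three conditions.
\begin{itemize}
\item[(C1)] \emph{Causality.} We have $0\in G_{S_0}$, and all the sets lie in one ball.
\item[(C2)] \emph{Refinement.} If $S'$ is a child of $S$, then $G_S\subseteq G_{S'}$.
\item[(C3)] \emph{Progress.} There is $c>0$ with the following property. Let $g\in G_S$, and let $p$ be a vertex of $S$ minimizing $g\cdot p$. Let $\lambda_p$ be its barycentric coordinate and $w_p$ its altitude. Then $g+m\nabla\lambda_p\in G_S$ for some $m\ge c\,w_p$.
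\end{itemize}
\end{definition}

These are the properties established for the planar adaptive progress constraint in~\cite[Section~4.2]{Thi05}. We do not require the sets to be convex or finitely described.

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Suppose that such a system exists. Passing to a descendant, we may assume that $S_0$ has tag $d$. Since $\|\nabla\lambda_p\|=1/w_p$, condition (C3) moves the gradient by a distance of at least $c$. An affine change of coordinates alters only this constant and the ball in (C1). So we may take $S_0=[0,e_1,e_1+e_2,\dots,e_1+\dots+e_d]_d$, where $e_1,\dots,e_d$ is the standard basis.

Say that $[v_0,\dots,v_d]_d$ has \emph{frame} $(f_1,\dots,f_d)$ if this list is a signed permutation of the standard basis and $v_i-v_{i-1}=\alpha f_i$ for all $i$ and some $\alpha>0$. Follow $d$ bisections of such a simplex. At each stage, the surviving original vertices form an interval $v_i,\dots,v_j$, and the next new vertex is $(v_i+v_j)/2$. A drop on the right removes $v_j$; record $f_j$. A drop on the left removes $v_i$; record $-f_{i+1}$. Subtracting consecutive midpoints shows that the final simplex has scale $\alpha/2$ and that its frame is the recorded list in reverse order.

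In particular, drop $d-i$ times on the right, once on the left, and then $i-1$ times on the right. This gives the frame
\[
 (f_2,\dots,f_i,-f_1,f_{i+1},\dots,f_d).
\]
For $i=1$ this operation is a sign change. For $i\ge2$ it is, up to sign, a cycle on the first $i$ positions. These operations generate the group of all signed permutations. That group is finite, so no inverses are needed. Consequently, every descendant of $S_0$ has descendants with every frame.

Let $\Phi(g)$ be the sum of the two largest numbers among $|g\cdot e_1|,\dots,|g\cdot e_d|$. Given $g\in G_S$, choose a descendant of $S$ with the following frame. Writing $g_i=g\cdot f_i$, we require that $g_2$ be the largest of these absolute values, that $-g_3$ be the second largest, and that all other $g_i$ be nonnegative. This uses $d\ge3$. Drop $d-2$ times on the right to obtain
\[
 S'=\Bigl[v_0,v_1,v_2,\frac{v_0+v_3}2,\dots,\frac{v_0+v_d}2\Bigr]_2.
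\]
By (C2), $g\in G_{S'}$. All partial sums $g_1+\dots+g_i$ are nonnegative, so $v_0$ is a lowest vertex of $S'$. Its barycentric coordinate is
\[
 \lambda_{v_0}(x)=1-(x-v_0)\cdot(f_1+f_3)/\alpha,
\]
as one checks at the vertices.

By (C3), $g'=g-\beta(f_1+f_3)\in G_{S'}$ for some $\beta\ge c/\sqrt2$. This move leaves $g_2$ unchanged and increases $|g_3|$ by $\beta$. Hence $\Phi(g')\ge\Phi(g)+c/\sqrt2$. Starting from $g=0$ and repeating, we obtain unbounded permitted gradients, contrary to (C1).
\end{proof}

Bisection itself is compatible with our algorithm. Diening, Gehring and Storn~\cite{DGS23} show how to order the vertices of the simplices of any conforming triangulation, all with tag $d$, so that each round of $d$ uniform bisections is conforming. These rounds satisfy (S1), and the calculation above gives (S2) and (S3). Theorems~\ref{thm:main} and~\ref{thm:opt} therefore also hold with this hierarchy. Theorem~\ref{thm:no} does not apply to it, because \textsc{Pitch} never uses the intermediate shapes.

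\section{Conclusion and open problems}

Subdividing rejected tents gives adaptive tent pitching in every dimension, with bounded temporal aspect ratio. When the wavespeed and the required element size vary slowly, the size of the mesh is optimal up to a constant factor. Several questions remain.

\parasc{Large jumps in the wavespeed}
Theorem~\ref{thm:main} covers every wavespeed field that is bounded above. The comparison with the optimum, however, loses a factor when no plan has $s$ close to $\sigma$. We do not know whether optimal size can be attained across arbitrarily large jumps when $h$ is unknown.

\parasc{Steeper facets}
Our constants grow with $d$ and $\kappa$, and we have not optimized them. The facets stay a constant factor below the causal limit. It would be useful to combine tent subdivision with a greedy choice of heights, and to test the result in a solver.

\parasc{Locally conforming fronts}
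Theorem~\ref{thm:no} concerns constraints on single simplices under which every lowest vertex can advance. It leaves open whether an algorithm that selects its vertices more carefully can pitch directly on an arbitrary conforming bisection mesh for $d\ge3$.

\end{document}
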